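\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\m}{\mathfrak m}
\newcommand{\M}{\mathcal M}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Af}{\mathbb A}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Grass}{Grass}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{\bf Rationality of the moduli of Artinian Gorenstein local rings of socle degree at least six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
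\maketitle

\begin{abstract}
We classify the general Artinian Gorenstein local algebras of embedding dimension $n$ and socle degree $s$ in characteristic zero. We compute their number of moduli for all $n$ and $s$, and we prove that their moduli space is rational for every $n$ as soon as $s\ge 6$. If moreover $n\ge 3$, there is a single polynomial with free parameters, defined over $\QQ$, which represents each general algebra exactly once, over any field. In socle degree three such a polynomial need not exist. The method applies also to compressed level algebras and to complete intersections.
\end{abstract}

\section{Introduction}

Artinian local algebras occur in continuous families, and complete lists of their isomorphism classes are available only for small length or for special Hilbert functions, see for instance \cite{EV}, \cite{Jel}. Beyond this range the classification problem takes a different form. One asks on how many parameters the general algebra of a given type depends, whether these parameters can be chosen free of relations, and whether there is a normal form. In this paper we consider these questions for Gorenstein algebras of embedding dimension $n\ge2$ and socle degree $s\ge3$. By Macaulay's inverse system they are described by polynomials of degree $s$ in $n$ variables, and \emph{general} refers to a non-empty Zariski open set of such polynomials.

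Elias and Rossi proved that for $s=3$, and later for $s=4$, a Gorenstein algebra with maximal Hilbert function is canonically graded, that is, isomorphic to its associated graded ring, \cite{ER12}, \cite{ER15}. In these cases our questions are the classical ones on the moduli of hypersurfaces of degree $s$ in $\PP^{n-1}$. Those moduli spaces are rational for binary forms, \cite{Ka83}, \cite{Ka84}, \cite{BK}, and for plane curves of large degree, \cite{BvB}, but their rationality in general is a long-standing problem, see \cite{Be}, Section 2.4. In higher socle degree the reduction to the graded case breaks down. Jelisiejew showed that the general algebra is not canonically graded unless $s\le4$, or $s=5$ and $n\le 6$, or $(n,s)=(2,6)$, \cite{Jel}. One could then expect the classification to be harder than that of hypersurfaces.

\vskip 2mm
Our main result shows that, from the birational point of view, it becomes easier. \emph{For every $n\ge 2$ and every $s\ge6$, and for $s=5$ and $n\ge7$, the general Gorenstein algebras are classified by algebraically independent invariants} (Theorem \ref{main} and Corollary \ref{field}). If $N_i$ denotes the number of monomials of degree $i$ in $n$ variables, the number of these invariants is
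$$
\mu(n,s)=\sum_{j=0}^{s}\max\{0,\;N_{s-j}-nN_{j+1}-N_{j-1}\}
$$
(Theorem \ref{moduli}). For $n\ge3$ the range above is exactly the complement of Jelisiejew's list, and we obtain more than rationality. There is a normal form with $\mu(n,s)$ free parameters, defined over $\QQ$, and it classifies the general algebras over every field of characteristic zero (Corollary \ref{arith}). No arithmetic condition on $n$ and $s$ is needed. This contrasts with the graded situation: for the Hilbert function $\{1,n,n,1\}$ with $n=6,9,12,\dots$ there is no normal form at all (Proposition \ref{none}).

In Section 4 we extend the result to smooth families of Artinian algebras with arbitrary socle. If the family has enough deformations of degree one and its general homogeneous ideal has no projective automorphisms, then its moduli space is birational to the product of an affine space with the \emph{variety of its homogeneous ideals} (Theorem \ref{general}). Thus the classification is again reduced to the homogeneous case, but no quotient by a group remains to be taken. We deduce the rationality of the moduli of a large class of compressed level algebras and complete intersections.

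All our statements concern general algebras. For the pairs $(n,s)$ not covered by Theorem \ref{main} we show that the field of invariants is that of hypersurfaces, and we prove nothing new about its rationality. In particular we do not decide it for cubics.

\vskip 2mm
The main tool is the action of a non-reductive group on the inverse system, introduced by Emsalem in \cite{Ems} and made explicit in \cite{ER12} and \cite{Jel}. The key point is that the term of degree $s-1$ of the dual polynomial, taken modulo the non-linear changes of coordinates, determines a vector. This vector removes the reductive part of the group, and what is left acts by translations, one degree at a time. Several ingredients are known. The no-name lemma and the reduction to the stabilizer of a vector are standard in invariant theory; Bogomolov, B\"ohning and von Bothmer use such reductions to bound levels of stable rationality and to study quotients by affine groups, \cite{BBB11}, \cite{BBB12}. Quotients by unipotent groups with a fixed principal part were studied for hypersurface singularities in \cite{GHP}. Generic normal forms of non-associative algebras were considered by Popov in \cite{Pop}.

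\bigskip
\section{Inverse system and normal forms}

Let $K$ be an algebraically closed field of characteristic zero and let $n\ge2$. We set $R=K[\![x_1,\dots,x_n]\!]$, with maximal ideal $\M$, and $P=K[y_1,\dots,y_n]$. We denote by $R_i$ and $P_i$ the spaces of forms of degree $i$, and we put
$$
N_i=\dim_K P_i=\binom{n+i-1}{i},\qquad N_{-1}=0 .
$$
The ring $R$ acts on $P$ by $f\circ F=f(\partial_{y_1},\dots,\partial_{y_n})(F)$, and the pairing $(f\circ F)(0)$ identifies $P_{\le s}$ with the dual of $R/\M^{s+1}$. For an ideal $I$ we write $I^\perp$ for the submodule of $P$ annihilated by $I$, and $I^*$ for the ideal generated by the initial forms of the elements of $I$.

The Artinian Gorenstein quotients of $R$ of socle degree $s$ are the algebras
$$
A_F=R/\Ann_R(F),\qquad F=F_s+F_{s-1}+\dots+F_0,\quad F_i\in P_i,\quad F_s\ne0 .
$$
For general $F$ the algebra $A_F$ is compressed, that is, it has the maximal Hilbert function $HF(i)=\min\{N_i,N_{s-i}\}$, \cite{Iar}.

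Let $\GG$ be the group of the linear automorphisms of $R/\M^{s+1}$ of the form $f\mapsto u\,\varphi(f)$, where $u$ is a unit and $\varphi$ is an algebra automorphism. It acts on $P_{\le s}$ by duality. We need the following facts, see \cite{Ems}, \cite{ER12}, Section 2, and \cite{Jel}, Section 2.

\begin{proposition}\label{orbits}
Let $F,G$ be polynomials of degree $s$. Then $A_F\simeq A_G$ if and only if $F$ and $G$ lie in the same $\GG$-orbit. The tangent space at $F$ to its orbit is
$$
T_F=\Big\{\,u\circ F+\sum_{i=1}^n y_i\,(g_i\circ F)\ \Big|\ u\in R,\ g_1,\dots,g_n\in\M\Big\}.
$$
\end{proposition}

We have $\GG=K^*\times(\GL_n\ltimes U)$. Here $K^*$ multiplies $F$ by a constant, $\GL_n=\GL(R_1)$ acts by linear substitutions, and $U$ is the unipotent group defined by $u\equiv1$ modulo $\M$ and $\varphi(x_i)\equiv x_i$ modulo $\M^2$. The group $U$ acts trivially on each $\M^i/\M^{i+1}$, hence
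\begin{equation}\label{lower}
\gamma G-G\in P_{<i}\qquad\text{for all }\gamma\in U,\ G\in P_{\le i}.
\end{equation}
The scalar matrix $\lambda\in\GL_n$ acts on $R_i$ by $\lambda^i$ and on $P_i$ by $\lambda^{-i}$.

\vskip 2mm
Let a connected linear algebraic group $\Gamma$ act on an irreducible variety $X$. A \emph{normal form} for this action is an irreducible locally closed subvariety $\Sigma\subseteq X$ such that $\Gamma\Sigma$ is dense in $X$ and distinct points of $\Sigma$ lie in distinct orbits. A non-empty open subset of a normal form is again a normal form, and a normal form meets every non-empty $\Gamma$-stable open set. So we may shrink $\Sigma$ and $X$ freely.

By Rosenlicht's theorem, \cite{Ros}, there is a dense $\Gamma$-stable open set $X'$ with a geometric quotient $X'/\Gamma$, whose function field is $K(X)^\Gamma$. We call this quotient, which is well defined up to birational equivalence, the \emph{moduli space}. Its dimension is the codimension of a general orbit. If $\Sigma$ is a normal form, then $\Sigma\cap X'\to X'/\Gamma$ is dominant and injective, hence
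\begin{equation}\label{restr}
K(X)^\Gamma\simeq K(\Sigma).
\end{equation}

By an affine bundle we mean a Zariski locally trivial bundle of affine spaces with affine linear transition maps.

\begin{lemma}\label{lift}
Let $f:X\to Y$ be a $\Gamma$-equivariant affine bundle over a smooth irreducible variety, and let $\Sigma\subseteq Y$ be a normal form. Assume that for every $y\in\Sigma$ the stabilizer $\Gamma_y$ acts on $f^{-1}(y)$ by translations. Then $X$ has a normal form isomorphic to $\Sigma'\times\Af^c$ and lying over $\Sigma'$, for some $c\ge0$ and some dense open subset $\Sigma'$ of $\Sigma$.
\end{lemma}

\begin{proof}
After shrinking $\Sigma$ we may write $f^{-1}(\Sigma)=\Sigma\times E$, where $E$ is a vector space. The group $\Gamma_y$ acts through a homomorphism $\Gamma_y\to E$. Since the characteristic is zero, the image is a linear subspace $E_y$, and it equals the image of $\Lie\Gamma_y$.

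The spaces $\Lie\Gamma_y$ are the kernels of the maps $\Lie\Gamma\to T_yY$, so they form a vector bundle after shrinking $\Sigma$. Evaluation of vector fields at $(y,0)$ is a morphism from this bundle to $\Sigma\times E$, with images $E_y$. Shrinking again, we may assume that the $E_y$ form a subbundle. Hence there is a subspace $C\subseteq E$ such that $E=C\oplus E_y$ for all $y$ in a dense open subset $\Sigma'$.

The set $f^{-1}(\Gamma\Sigma')$ is dense in $X$, and each of its points can be moved into $\Sigma'\times C$. Two equivalent points of $\Sigma'\times C$ lie over the same $y$, because $\Sigma$ is a normal form. They then differ by an element of $C\cap E_y=0$.
\end{proof}

An action is \emph{generically free} if the stabilizers are trivial on a dense open set. The no-name lemma says that, for such an action, every equivariant vector bundle has a basis of invariant sections over some dense stable open set (\cite{BK}, see also \cite{CTS}, Section 3). It is obtained by descending the bundle to the quotient, so the basis can be defined over $\QQ$ if the action and the bundle are.

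The next result is the common part of our two rationality theorems.

\begin{proposition}\label{tower}
Let $\Gamma=\GL_n\ltimes U$ with $U$ unipotent, let $k\ge1$, and let
$$
X_r\longrightarrow\cdots\longrightarrow X_1\longrightarrow X_0
$$
be $\Gamma$-equivariant affine bundles, with $X_0$ smooth and irreducible. Assume that
\begin{enumerate}
\item[(a)] $U$ and the scalar matrices act trivially on $X_0$, and the action of $\PGL_n$ on $X_0$ is generically free;
\item[(b)] for $j\ge1$, every element of $U$ fixing a point of $X_{j-1}$ acts by a translation on the fiber of $X_j$ over this point;
\item[(c)] $X_1\to X_0$ is a $\GL_n$-equivariant vector bundle on which the scalar matrix $\lambda$ acts as multiplication by $\lambda$, and the $U$-orbits have codimension at least $kn$ in its fibers.
\end{enumerate}
Let $\Sigma_0$ be a normal form for the action of $\GL_n$ on $X_0\times R_1^{\,k}$. Then the action of $\Gamma$ on $X_r$ has a normal form isomorphic to an open subset of $\Sigma_0\times\Af^c$ for some $c\ge 0$, and the stabilizers of its points are contained in $U$. If all the data are defined over $\QQ$, then so are the normal form and the isomorphism.
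\end{proposition}

\begin{proof}
By (a) and (b), $U$ acts on each fiber of $X_1\to X_0$ through the translations by a linear subspace, the image of $\Lie U$. After replacing $X_0$ by a stable open subset, these subspaces form a subbundle $\mathcal T$, and $\PGL_n$ has trivial stabilizers on $X_0$. Since $U$ is normal in $\Gamma$, the subbundle $\mathcal T$ is stable under $\GL_n$. By (c), the quotient $\mathcal C=X_1/\mathcal T$ has rank at least $kn$.

The scalar matrices act in the same way on $\mathcal C$ and on $R_1^{\,k}$. Therefore $\Hom(\mathcal C,R_1^{\,k})$ is a $\PGL_n$-equivariant vector bundle on $X_0$, and the no-name lemma gives a basis of invariant sections over an open set. Some linear combination of these sections with constant coefficients is a surjective homomorphism at one point, hence over a stable open set. Shrinking $X_0$, we obtain a surjection of $\GL_n$-equivariant vector bundles
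\begin{equation}\label{psi}
\Psi:\ X_1\longrightarrow\mathcal C\longrightarrow X_0\times R_1^{\,k}.
\end{equation}
It is constant on the $U$-orbits. So $\Psi$ is a $\Gamma$-equivariant affine bundle, if we let $U$ act trivially on the target.

Consider a point $(z,v)\in X_0\times R_1^{\,k}$ with $v\ne0$. An element of $\GL_n$ fixing $z$ is a scalar, and if it also fixes $v$ it is the identity. Hence the stabilizer of $(z,v)$ in $\Gamma$ is $U$, which acts on the fiber of $\Psi$ by translations. By Lemma \ref{lift} the normal form $\Sigma_0$ lifts to $X_1$. The stabilizers of all points lying over it are contained in $U$. By (b) we may therefore apply Lemma \ref{lift} successively to $X_2\to X_1,\ \dots,\ X_r\to X_{r-1}$.

Suppose that the data are defined over $\QQ$. Then the trivializations and the open sets above can be taken over $\QQ$. The remaining choices are the constant coefficients in $\Psi$ and the complements $C$ in Lemma \ref{lift}. They are subject only to non-empty open conditions, so they can be made over $\QQ$ as well.
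\end{proof}

\bigskip
\section{Gorenstein Artin algebras with maximal Hilbert function}

In this section $s\ge3$. By Proposition \ref{orbits}, the field of the rational invariants of the Gorenstein algebras of embedding dimension $n$ and socle degree $s$ is
$$
\mathcal K_{n,s}=K(P_{\le s})^{\GG}.
$$
We first compute its transcendence degree. For $F\in P_{\le s}$ and $0\le j\le s$ consider the linear map
$$
\Phi_j:\ R_{j+1}^{\,n}\oplus R_{j-1}\longrightarrow P_{s-j},\qquad
(g,u)\longmapsto\sum_{i=1}^n y_i\,(g_i\circ F_s)+u\circ F_{s-1},
$$
where $R_{-1}=0$. The restriction to the first summand is the map whose matrix is studied in \cite{ER12} and \cite{ER15}. The second summand accounts for the automorphisms of $A_{F_s}$, which move the lower terms of $F$.

We use the Alexander--Hirschowitz theorem, \cite{AH}, in its dual form: if $a\ge3$ and $L_1,\dots,L_r\in P_1$ are general, then
\begin{equation}\label{AH}
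\dim_K\big(P_1L_1^{a-1}+\dots+P_1L_r^{a-1}\big)=\min\{nr,N_a\},
\end{equation}
unless $(n,a,r)$ is one of $(3,4,5)$, $(4,4,9)$, $(5,4,14)$, $(5,3,7)$.

\begin{theorem}\label{moduli}
The transcendence degree of $\mathcal K_{n,s}$ over $K$ is
$$
\mu(n,s)=\sum_{j=0}^s\max\{0,\delta_j\},\qquad\text{where }\ \delta_j=N_{s-j}-nN_{j+1}-N_{j-1}.
$$
\end{theorem}

\begin{proof}
We have to compute the codimension of $T_F$ in $P_{\le s}$ for general $F$.

\medskip
\noindent{\bf Claim.} For general $F$, all the maps $\Phi_j$ have maximal rank.

\medskip
\noindent{\bf Proof of the Claim.}
Maximal rank is an open condition, so it suffices to find one suitable $F$ for each $j$. Put $a=s-j$. If $a=0$, then $\Phi_j$ is surjective whenever $F_{s-1}\neq0$. Let $a\ge1$, put $r=N_{j+1}$, and take
$$
F_s=L_1^s+\dots+L_r^s
$$
with general linear forms $L_k$. For $g\in R_{j+1}$ we have $g\circ L^s=\frac{s!}{(a-1)!}\,g(L)\,L^{a-1}$, where $g(L)$ is the value of $g$ at the coefficients of $L$. Evaluation at $r$ general points is an isomorphism $R_{j+1}\to K^r$. Hence
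$$
\Phi_j(R_{j+1}^{\,n})=P_1L_1^{a-1}+\dots+P_1L_r^{a-1}.
$$
If $a\le2$ this is all of $P_a$, because $r\ge n$. If $a\ge3$ its dimension is given by (\ref{AH}). Indeed no exceptional case occurs: the possible values of $r$ are $3,6,\dots$ for $n=3$, are $4,10,\dots$ for $n=4$, and are $5,15,\dots$ for $n=5$.

Next let $F_{s-1}$ be the sum of the $(s-1)$-th powers of $N_{j-1}$ further general linear forms $M_k$. By the same computation, $\Phi_j(R_{j-1})$ is spanned by the $M_k^a$. Powers of linear forms span $P_a$, so each $M_k^a$ increases the rank by one until $P_a$ is filled. This proves the Claim.

\medskip
For $g\in R_{j+1}^{\,n}$ put $\xi(g)=\sum_i y_i(g_i\circ F)$. For $u\in R_k$ with $0\le k\le s-1$ put
$$
\eta(u)=(s-k)\,u\circ F-\xi(x_1u,\dots,x_nu).
$$
The form $u\circ F_{s-i}$ has degree $s-i-k$, so Euler's formula gives
$$
\eta(u)=\sum_{i\ge1}i\;u\circ F_{s-i}.
$$
The space $T_F$ is spanned by the $\xi(g)$ and the $\eta(u)$. In fact, for $k<s$ we recover $u\circ F$ from the definition of $\eta(u)$. For $k\ge s$ the polynomial $u\circ F$ is constant, and the constants form $\eta(R_{s-1})$.

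If $(g,u)\in R_{j+1}^{\,n}\oplus R_{j-1}$, then $\xi(g)+\eta(u)$ lies in $P_{\le s-j}$, and its component of degree $s-j$ is $\Phi_j(g,u)$. The integers $\delta_j$ decrease with $j$ and $\delta_s<0$. Let $j_0$ be the first index with $\delta_{j_0}\le0$. By the Claim, $\Phi_j$ is surjective for $j\ge j_0$, hence the summands with $j\ge j_0$ span exactly $P_{\le s-j_0}$. For $j<j_0$ the map $\Phi_j$ is injective. Looking at the components of highest degree, we see that the direct sum of the summands with $j<j_0$ injects into $P_{\le s}/P_{\le s-j_0}$. Therefore $T_F$ has codimension $\delta_0+\dots+\delta_{j_0-1}$.
\end{proof}

\begin{example}
For $s=3$ we get $\mu(n,3)=N_3-n^2$, the number of moduli of cubic hypersurfaces, in agreement with \cite{ER12}. Some further values of $\mu(n,s)$ are listed below. Those in bold type are covered by Theorem \ref{main}.
$$
\begin{array}{|c|c|c|c|c|c|}\hline
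 & s=5 & s=6 & s=7 & s=8 & s=9\\ \hline
n=2 & 2 & 3 & 4 & \mathbf{6} & \mathbf{8}\\ \hline
n=3 & 12 & \mathbf{21} & \mathbf{36} & \mathbf{53} & \mathbf{75}\\ \hline
n=4 & 40 & \mathbf{83} & \mathbf{147} & \mathbf{228} & \mathbf{364}\\ \hline
n=5 & 101 & \mathbf{235} & \mathbf{439} & \mathbf{754} & \mathbf{1259}\\ \hline
\end{array}
$$
\end{example}

In order to apply Proposition \ref{tower} we need a normal form for a hypersurface together with a vector. It can be written down explicitly by means of the Lanczos tridiagonalization of a symmetric operator. We write $\PP(P_s)$ for the space of lines in $P_s$.

\begin{proposition}\label{pointed}
Let $s\ge4$. The action of $\GL_n$ on $\PP(P_s)\times R_1$ has a normal form which is isomorphic over $\QQ$ to an open subset of an affine space, and on which the coefficient of $y_1^s$ does not vanish.
\end{proposition}

\begin{proof}
Put $m=n-1$ and $(z_1,\dots,z_m)=(y_2,\dots,y_n)$. Let $([G],v)$ be a general pair. We move $v$ to $x_1$ and we scale $G$ so that the coefficient of $y_1^s$ is $1$. The stabilizer of $x_1$ consists of the substitutions $y_1\mapsto y_1+\ell(z)$, $z\mapsto Qz$, with $\ell$ linear and $Q\in\GL_m$. For each $Q$ there is exactly one $\ell$ which removes the terms of degree $s-1$ in $y_1$. So we may assume
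$$
G=y_1^s+y_1^{s-2}G_2(z)+y_1^{s-3}G_3(z)+\dots+G_s(z),\qquad\deg G_i=i,
$$
and we are left with the action of $\GL_m$ on the tuples $(G_2,\dots,G_s)$.

Let $Z$ be the space of the linear forms in $z$. Write $G_2=\sum q_{ij}z_iz_j$ with $(q_{ij})$ symmetric and invertible, and let $(q^{ij})$ be the inverse matrix. We define
$$
\langle z_i,z_j\rangle=q^{ij},\qquad \Delta=\sum q^{ij}\partial_{z_i}\partial_{z_j},\qquad w=\Delta G_3\in Z .
$$
Writing $\Delta G_4=\sum b_{ij}z_iz_j$ with $(b_{ij})$ symmetric, we also define an endomorphism $B$ of $Z$ by $B(\ell)=\sum b_{ij}\langle z_j,\ell\rangle z_i$. All these constructions commute with the action of $\GL_m$.

Consider the stable open set $\Omega$ of the tuples for which $w,Bw,\dots,B^{m-1}w$ is a basis of $Z$ whose initial segments span non-degenerate subspaces. On $\Omega$ there is a unique orthogonal basis $w_1,\dots,w_m$ of $Z$ with
$$
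B^{i-1}w\in w_i+Kw_1+\dots+Kw_{i-1},\qquad i=1,\dots,m .
$$
Since $\GL_m$ acts simply transitively on the bases of $Z$, every orbit in $\Omega$ contains exactly one tuple with $w_i=z_i$ for all $i$.

A tuple has this property if and only if the $z_i$ are orthogonal, $w=z_1$, and $Bz_i\in z_{i+1}+Kz_1+\dots+Kz_i$ for $i<m$. By the symmetry of $(b_{ij})$, this means that
\begin{equation}\label{lanczos}
G_2=\sum_{i=1}^m a_iz_i^2,\qquad\Delta G_3=z_1,\qquad
\Delta G_4=\sum_{i=1}^m b_iz_i^2+2\sum_{i=1}^{m-1}a_iz_iz_{i+1},
\end{equation}
with $a_i\in K^*$ and $b_i\in K$. Now $\Delta=\sum a_i^{-1}\partial_{z_i}^2$. So, by induction on the exponent of $z_1$, the equations (\ref{lanczos}) determine the coefficients in $G_3$ and $G_4$ of the monomials divisible by $z_1^2$. The $a_i\neq 0$, the $b_i$ and all the other coefficients of $G_3,\dots,G_s$ are free. In particular solutions exist, so $\Omega$ is not empty, and the solutions form the required normal form.
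\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Assume that one of the following conditions holds:
$$
s=5\text{ and }n\ge7,\qquad s\ge6\text{ and }n\ge3,\qquad s\ge8\text{ and }n=2 .
$$
Let $\mu=\mu(n,s)$. Then there are dense open sets $W\subseteq P_{\le s}$ and $T\subseteq\Af^\mu$, defined over $\QQ$, and a polynomial
$$
\mathcal F_t\in\QQ(t_1,\dots,t_\mu)[y_1,\dots,y_n]
$$
with coefficients regular on $T$, with the following property. For every $t\in T$ we have $\mathcal F_t\in W$, and for every $F\in W$ there is exactly one $t\in T$ such that $A_F\simeq A_{\mathcal F_t}$. In particular
$$
\mathcal K_{n,s}=K(t_1,\dots,t_\mu).
$$
\end{theorem}

\begin{proof}
We use the hypothesis through the inequality
\begin{equation}\label{range}
N_{s-1}\ge nN_2+n .
\end{equation}
For $n=2$ it reads $s\ge8$. For $n=3,4,5,6$ the right hand side is $21,44,80,132$, while $N_5=21,56,126,252$. For $s=5$ it is equivalent to $n^3-6n^2-n-18\ge0$, which holds for $n\ge7$. Since $N_{s-1}$ increases with $s$, (\ref{range}) holds in all our cases.

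For $0\le j\le s$ let $X_j$ be the open subset of $\PP(P_{\le s}/P_{<s-j})$ defined by $F_s\ne0$. Thus $X_0=\PP(P_s)$, and the truncations $X_j\to X_{j-1}$ are affine bundles with fiber $P_{s-j}$, equivariant for $\Gamma=\GL_n\ltimes U$. We check the hypotheses of Proposition \ref{tower} with $k=1$.

By (\ref{lower}), $U$ acts trivially on $X_0$. Since $s\ge5$, a general hypersurface of degree $s$ in $\PP^{n-1}$ has no non-trivial projective automorphism; this is elementary for $n=2$, and for $n\ge3$ see \cite{Poo}. This gives (a).

Let $\gamma\in U$ fix the point of $X_{j-1}$ represented by $F$. Since $\gamma$ does not change $F_s$, we have $\gamma F-F\in P_{\le s-j}$. By (\ref{lower}), for $G\in P_{s-j}$,
$$
\gamma(F+G)\equiv F+G+(\gamma F-F)\pmod{P_{<s-j}} .
$$
This is a translation of the fiber, so (b) holds.

The variety $X_1$ is the vector bundle whose fiber over $[F_s]$ is $\Hom(KF_s,P_{s-1})$. The scalar matrix $\lambda$ acts on this fiber by $\lambda^{s}\lambda^{-(s-1)}=\lambda$. The translations induced by $U$ are given by the forms
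$$
u\circ F_s+\sum_i y_i(g_i\circ F_s),\qquad u\in R_1,\ g_i\in R_2 .
$$
By Euler's formula $(s-1)\,u\circ F_s=\sum_i y_i(x_iu\circ F_s)$, so they form a space of dimension at most $nN_2$. Hence (c) follows from (\ref{range}).

By Propositions \ref{tower} and \ref{pointed}, the action of $\Gamma$ on $X_s$ has a normal form isomorphic over $\QQ$ to an open subset of an affine space. We represent each of its points by the polynomial in which $y_1^s$ has coefficient $1$. This gives a normal form $\Sigma$ for the action of $\GG=K^*\times\Gamma$ on $P_{\le s}$. By (\ref{restr}) and Theorem \ref{moduli} we have $\mathcal K_{n,s}\simeq K(\Sigma)$ and $\dim\Sigma=\mu$.

Finally let $W$ be the interior of the dense constructible set $\GG\Sigma$, and let $T=\Sigma\cap W$. The set $W$ is $\GG$-stable and defined over $\QQ$. If $\mathcal F_t$ is the polynomial corresponding to $t\in T$, the statement follows from Proposition \ref{orbits}.
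\end{proof}

\begin{remark}
The map (\ref{psi}) comes from the no-name lemma, and we do not have a closed formula for it. The construction is easiest to see for the Hilbert function $\{1,3,6,10,6,3,1\}$. There $\mathcal C$ has rank $21-18=3$, so it is identified with $R_1$ and no further parameter appears. The $21$-dimensional moduli space is birational to the space of the pairs consisting of a plane sextic and a point of the plane, up to projective equivalence.
\end{remark}

\begin{corollary}\label{field}
If $(n,s)$ is not in the range of Theorem \ref{main}, then $\mathcal K_{n,s}$ is the field of invariants $K(\PP(P_s))^{\PGL_n}$ of the hypersurfaces of degree $s$. The field $\mathcal K_{n,s}$ is purely transcendental over $K$ for all $n\ge2$ and $s\ge6$.
\end{corollary}

\begin{proof}
The map $F\mapsto[F_s]$ embeds $\mathcal L=K(\PP(P_s))^{\PGL_n}$ in $\mathcal K_{n,s}$. Since $\Phi_0$ has maximal rank, $\mathcal L$ has transcendence degree $\max\{0,\delta_0\}$. The pairs under consideration are those with $s\le4$, with $s=5$ and $n\le6$, and with $n=2$ and $s\le7$. For all of them $N_{s-1}\le nN_2+1$, that is $\delta_1\le0$. By Theorem \ref{moduli} the extension $\mathcal L\subseteq\mathcal K_{n,s}$ is algebraic. But $\mathcal L$ is algebraically closed in $K(\PP(P_s))$, because $\PGL_n$ is connected, and hence in the purely transcendental extension $K(P_{\le s})$. So $\mathcal L=\mathcal K_{n,s}$.

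For the second statement only $n=2$ and $s=6,7$ remain, and the fields of invariants of binary forms are rational by \cite{Ka83}, \cite{Ka84}, \cite{BK}.
\end{proof}

The normal form also solves the classification problem over fields which are not algebraically closed. In particular, a general algebra has no twisted forms among the $A_F$ with $F$ defined over the base field.

\begin{corollary}\label{arith}
In the situation of Theorem \ref{main}, let $k$ be any field of characteristic zero. Then $t\mapsto A_{\mathcal F_t}$ is a bijection from $T(k)$ to the set of the $k$-isomorphism classes of the $k$-algebras $A_F$ with $F\in W(k)$.
\end{corollary}

\begin{proof}
We apply Theorem \ref{main} over the algebraic closure $K$ of $k$. Injectivity is clear. Let $F\in W(k)$. The point $t\in T(K)$ attached to $F$ is unique, hence Galois invariant, so $t\in T(k)$. The elements of $\GG$ which send $F$ to $\mathcal F_t$ form a torsor over $k$ under the stabilizer of $\mathcal F_t$. By Proposition \ref{tower} this stabilizer lies in $K^*\times U$, and by (\ref{lower}) it lies in $U$. A torsor under a unipotent group in characteristic zero has a rational point. Therefore $A_F\simeq A_{\mathcal F_t}$ over $k$.
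\end{proof}

Theorem \ref{main} cannot be extended to socle degree three or four. The obstruction is the familiar one to the existence of a universal family of hypersurfaces, compare \cite{RV}.

\begin{proposition}\label{none}
Let $s\in\{3,4\}$ and $n\ge4$, with $\gcd(n,s)>1$. Then the action of $\GG$ on $P_{\le s}$ has no normal form, rational or not.
\end{proposition}

\begin{proof}
If $A_F$ is compressed and $s\le4$, then $A_F\simeq A_{F_s}$, by \cite{ER12}, Theorem 3.3, and \cite{ER15}, Theorem 3.1. So, taking leading forms and shrinking, a normal form in $P_{\le s}$ gives a normal form $\Sigma$ for $\PGL_n$ in $\PP(P_s)$. This action is generically free, \cite{Poo}. Hence $\PGL_n\times\Sigma\to\PP(P_s)$ is birational, and we get an equivariant rational map
$$
\PP(P_s)\dashrightarrow\PGL_n\longrightarrow\PP(P_1).
$$
Let $p$ be a prime dividing $n$ and $s$, and let $\zeta$ be a primitive $p$-th root of unity. The substitutions $y_i\mapsto\zeta^iy_i$ and $y_i\mapsto y_{i+1}$, with indices modulo $n$, commute up to a scalar different from $1$. So they generate a finite abelian subgroup of $\PGL_n$ which has no fixed point in $\PP(P_1)$. This subgroup fixes $[y_1^s+\dots+y_n^s]$. However, if a finite abelian group fixes a smooth point of a variety, then it has a fixed point on every complete variety to which the first one maps rationally and equivariantly (Koll\'ar and Szab\'o, appendix to \cite{RY}). This is a contradiction.
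\end{proof}

\bigskip
\section{Artin algebras with arbitrary socle}

In this section we drop the Gorenstein assumption and we work directly with ideals. Let
$$
\Gamma=\Aut(R/\M^{s+1})=\GL_n\ltimes U,
$$
where now $U$ consists of the automorphisms which are the identity modulo $\M^2$. Two ideals containing $\M^{s+1}$ define isomorphic algebras if and only if they lie in the same $\Gamma$-orbit.

By a \emph{family} we mean an irreducible, locally closed and $\Gamma$-stable subvariety $X$ of a Grassmannian of subspaces of $R/\M^{s+1}$ such that its points are ideals $I$, the Hilbert function of $R/I$ is constant on $X$, and $I^*\in X$ for every $I\in X$. We denote by $X_0$ the subvariety of the homogeneous ideals. For $I\in X_0$ the tangent space $T_IX$ is a graded subspace of $\Hom_R(I,R/I)$. If $X$ is smooth, the dimension $e(X)$ of its component of degree one does not depend on $I$, as the next proof shows.

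\begin{theorem}\label{general}
Let $X$ be a smooth family. Assume that the action of $\PGL_n$ on $X_0$ is generically free and that
$$
e(X)\ge nN_2+n^2 .
$$
Then $X$ has a normal form birational to $X_0\times\Af^c$ for some $c\ge0$. In particular the moduli space of the algebras of the family is birational to $X_0\times\Af^c$, and it is rational if $X_0$ is rational.
\end{theorem}

\begin{proof}
The scalar matrices act on $X$ with fixed locus $X_0$, and $I^*=\lim_{\lambda\to0}\lambda I$. Since the Hilbert function is constant, $\pi(I)=I^*$ is a morphism of $X$ onto $X_0$, so $X_0$ is irreducible. This morphism is $\GL_n$-equivariant and $U$-invariant; we let $U$ act trivially on its target. By the theorem of Bia{\l}ynicki-Birula, \cite{BB}, Theorem 4.1, $X_0$ is smooth and, locally over $X_0$, the variety $X$ is the product of $X_0$ with a vector space on which the scalars act linearly with positive weights. In other words
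$$
\pi_*\mathcal O_X=\bigoplus_{i\ge0}\mathcal A_i,\qquad
\mathcal A_i=\{f\ |\ f(\lambda I)=\lambda^if(I)\},
$$
is locally a polynomial algebra over $\mathcal A_0=\mathcal O_{X_0}$ in homogeneous variables of positive weights. The number of variables of weight one is $e(X)$.

\medskip
\noindent{\bf Claim.} If $\gamma\in U$ and $f\in\mathcal A_i$, then $\gamma^*f-f\in\mathcal A_0\oplus\dots\oplus\mathcal A_{i-1}$.

\medskip
\noindent{\bf Proof of the Claim.}
Write $\gamma^*f=\sum_l f_l$ with $f_l\in\mathcal A_l$. Then
$$
f(\lambda\gamma\lambda^{-1}I)=\sum_l\lambda^{i-l}f_l(I).
$$
When $\lambda$ tends to $0$, the automorphism $\lambda\gamma\lambda^{-1}$ tends to the identity, so the left hand side tends to $f(I)$. Hence $f_l=0$ for $l>i$ and $f_i=f$, as claimed.

\medskip
Let $X_j$ be the relative spectrum over $X_0$ of the subalgebra generated by $\mathcal A_1,\dots,\mathcal A_j$. Locally this is the polynomial algebra in the variables of weight at most $j$. Under a change of trivialization, a variable of weight $j$ becomes a linear combination of variables of weight $j$ plus a polynomial in variables of smaller weight. So $X_j\to X_{j-1}$ is an affine bundle, and $X_j=X$ for large $j$. The group $\GL_n$ preserves the grading. By the Claim, $U$ also acts on each $X_j$, and it changes a variable of weight $j$ by a function on $X_{j-1}$. Hence conditions (a) and (b) of Proposition \ref{tower} hold.

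The variety $X_1$ is the vector bundle dual to $\mathcal A_1$. It has rank $e(X)$, and the scalars act on it with weight one. The map from $\Lie U$ to the translations of a fiber commutes with the action of the scalars. So it vanishes on all the weight spaces of $\Lie U$ except that of weight one. The latter consists of the derivations which send each $x_i$ into $R_2$, and it has dimension $nN_2$. Therefore condition (c) holds with $k=n$.

Finally, $\GL_n$ acts simply transitively on the bases of $R_1$. Hence
$$
\Sigma_0=X_0\times\{(x_1,\dots,x_n)\}
$$
is a normal form for $X_0\times R_1^{\,n}$, and the result follows from Proposition \ref{tower}.
\end{proof}

We apply the theorem to two classical families. In both of them $X_0$ is open in a Grassmannian. By the classification of generic stabilizers due to Guralnick and Lawther, \cite{GL}, the action of $\PGL_n$ on the Grassmannian of the $t$-dimensional spaces of forms of degree $d$, with $1\le t<N_d$, is generically free if $n\ge3$ and $d\ge4$, or if $n\ge4$ and $d\ge3$.

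\begin{corollary}\label{level}
Let $n\ge3$, $s\ge4$ and $t\ge1$ be such that
$$
t\,(N_{s-1}-tn)\ge nN_2+n^2 .
$$
Then the moduli space of the compressed level local algebras of embedding dimension $n$, socle degree $s$ and type $t$ is rational.
\end{corollary}

\begin{proof}
For any polynomials $F^1,\dots,F^t$ of degree $s$, the module $\sum_k R\circ F^k$ has dimension at most $\sum_i\min\{N_i,tN_{s-i}\}$. The compressed level algebras are those for which equality holds. Equality holds for general forms, and it holds for the $F^k$ if and only if it holds for their leading forms, \cite{Iar}. So the set $X$ of the corresponding ideals consists of the $I$ such that $(I^*)^\perp=R\circ V$, where $V$ runs over a dense open subset $X_0$ of $\Grass(t,P_s)$. It is open in the variety of the ideals with this Hilbert function.

Fix $V\in X_0$ with a basis $G^1,\dots,G^t$. Choose complements $C_i$ of $R_{s-i}\circ V$ in $P_i$, and put $C=\bigoplus_{i\le s}C_i$. Consider the open subset of $X$ where $(I^*)^\perp\oplus C=P_{\le s}$. On it we also have $I^\perp\oplus C=P_{\le s}$. So $I^\perp$ contains a unique polynomial $F^k\in G^k+C$ for each $k$. These polynomials generate $I^\perp$, because their leading forms generate $(I^*)^\perp$. Conversely, any $F^k\in G^k+C$ whose leading forms lie in a suitable open set generate the inverse system of such an ideal.

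This identifies our open subset of $X$ with an open subset of $C^{\,t}$, and $C_i^{\,t}$ has weight $s-i$. Any two such charts meet, since $X_0$ is irreducible. Hence $X$ is a smooth family with
$$
e(X)=t\dim_KC_{s-1}=t\,(N_{s-1}-tn),
$$
and Theorem \ref{general} applies.
\end{proof}

\begin{corollary}\label{ci}
Let $n\ge4$ and $d\ge3$, or $n=3$ and $d\ge4$. Then the moduli space of the algebras $R/(f_1,\dots,f_n)$, where the initial forms of $f_1,\dots,f_n$ are a regular sequence of forms of degree $d$, is rational.
\end{corollary}

\begin{proof}
For such an ideal $I$, the initial forms of the $f_k$ generate $I^*$. So $s=n(d-1)$, and $X_0$ is the open subset of $\Grass(n,R_d)$ given by the regular sequences. Fix a regular sequence $g_1,\dots,g_n$ and complements $C_i$ of $(g_1,\dots,g_n)_i$ in $R_i$ for $d\le i\le s$. As in the previous proof, the ideals in a neighborhood of $(g_1,\dots,g_n)$ have unique generators $f_k\in g_k+C_d+\dots+C_s$, subject only to an open condition on their initial forms. Hence they form a smooth family $X$. The $g_k$ have no linear syzygies, so
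$$
e(X)=n\dim_KC_{d+1}=n\,(N_{d+1}-n^2).
$$
Since $n^2+n=2N_2$, the inequality of Theorem \ref{general} becomes $N_{d+1}\ge3N_2$. For $n\ge4$ we have $N_4/N_2=(n+2)(n+3)/12>3$, and for $n=3$ we have $N_5=21>18$. The result follows.
\end{proof}

\end{document}
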